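# A short proof of the Bufetov–Petrov–Zografos limit theorems for Schur generating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov, Petrov and Zografos proved a law of large numbers and a central limit theorem for random signatures whose Schur generating functions have convergent $N$-th roots. We prove both, under the same hypothesis and with the same formulas, by one residue computation and one rescaling. The same two steps give their multilevel theorem for the Aztec diamond with random weights, and its fixed-variance analogue. In the regime of vanishing variance we show that a fourth-moment condition, absent from the original statement, is necessary and sufficient for Gaussian fluctuations.

## 1. The theorem and its history

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$ be a random signature, and let $s_\lambda$ be its Schur function. Put

$$\chi_\lambda(y)=\frac{s_\lambda(1+y_1,\dots,1+y_N)}{s_\lambda(1,\dots,1)},\qquad S_N(y)=\mathbb E\,\chi_\lambda(y),$$

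$$p_k=\sum_{i=1}^N(\lambda_i+N-i)^k,\qquad X_k=\frac{p_k}{N^{k+1}}.$$

Thus $S_N$ is the Schur generating function in the variables $y_i=x_i-1$, and $X_k$ is the $k$-th moment of the empirical measure $\frac1N\sum_i\delta_{(\lambda_i+N-i)/N}$. As in [BPZ], the series $S_N$ is assumed to converge near $y=0$. The hypothesis is:

**(H)** For each $m$, $\;S_N(y_1,\dots,y_m,0,\dots,0)^{1/N}\to F_m(y_1,\dots,y_m)$ uniformly near $0\in\mathbb C^m$.

The root is the holomorphic branch equal to $1$ at the origin.

Write $\mathbf z_q=(z,z\omega,\dots,z\omega^q)$ with $\omega=e^{2\pi\mathrm i/(q+1)}$, and define $\mathbf w_r$ likewise. Set

$$A_q(z)=\frac{\partial F_{q+1}}{\partial y_1}(\mathbf z_q),\qquad B_{q,r}(z,w)=\frac{\partial^2F_{q+r+2}}{\partial y_1\,\partial y_{q+2}}(\mathbf z_q,\mathbf w_r)-A_q(z)A_r(w).$$

**Theorem 1** ([BPZ, Theorems 1.3 and 1.4]). *Assume (H). Then each $X_k$ converges in probability to*

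$$\mu_k=\sum_{q=0}^k\binom kq\frac1{(q+1)!}\,\partial_z^q\Big[(1+z)^kA_q(z)^{k-q}\Big]_{z=0},\tag{1}$$

*and the $\mu_k$ are the moments of a probability measure on $\mathbb R$. The variables $\sqrt N(X_k-\mathbb EX_k)$, $k\ge1$, converge jointly, in moments and in law, to a centered Gaussian vector with covariance*

$$\begin{aligned}\Sigma_{kl}={}&\sum_{q=0}^{k-1}\sum_{r=0}^{l-1}\frac{kl}{(q+1)!\,(r+1)!}\binom{k-1}q\binom{l-1}r\\&\times\partial_z^q\partial_w^r\Big[B_{q,r}(z,w)\,(1+z)^kA_q(z)^{k-1-q}\,(1+w)^lA_r(w)^{l-1-r}\Big]_{z=w=0}.\end{aligned}\tag{2}$$

Formula (2) is [BPZ, (6.3)], with their $\partial_2F_{r+1}$ read as the derivative in the argument occupied by $1+x_2$.

### Previous proofs

Bufetov and Gorin introduced the method. They proved the law of large numbers when $F_m$ is a product of one-variable functions [BG15], and a central limit theorem when $X_k$ fluctuates at scale $1/N$ [BG18]. Huang [Hu] gave another proof at that scale, valid for Jack generating functions, using the Nazarov–Sklyanin operators in power-sum variables. Zografos [Z] treats the Aztec diamond in more general random environments. He uses the Cauchy identity for that model, rather than the general hypothesis (H).

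To my knowledge, the only proof of Theorem 1 is the one in [BPZ]. It expands products of differential operators into singular sums over tuples of indices, symmetrizes these sums, and tracks their degrees in $N$. Gaussianity then comes from an induction over pairings and a moment–cumulant argument. Several steps are sketched, with details referred to [BG18, §§5–6].

### What is new

The proof below replaces that combinatorics by two observations.

1. In the power sums of the $y_i$, the operator that computes $X_k$ is given by a polynomial in finitely many variables that does not depend on $N$ (Lemma 2).
2. After centering and rescaling, as in the classical central limit theorem, $S_N$ tends to the exponential of a quadratic form, and this polynomial may be replaced by its linear part (Lemma 3).

All joint moments then converge at once, and the law of large numbers is a by-product. Sections 2 and 3 contain the whole proof and use no result from the papers above. Section 4 applies the same two lemmas to the Aztec diamond, including the multilevel theorem that [BPZ] deduces from [BG18].

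The tools have precedents. The operators $D_k$ below are those of [BG15]. The computation in Lemma 2 is the free-field form of Macdonald's difference operator in the Schur case (see [Ma, Ch. VI] and [AMOS]), expanded here around $x_i=1$. Power sums are used for related limit theorems in [Hu] and [Mo], the latter from a semiclassical viewpoint. The rescaling in Lemma 3 is modelled on Hepp's treatment of the classical limit [He].

## 2. Two lemmas

For holomorphic germs at $y=0$, write $g\equiv_m\tilde g$ if their Taylor expansions agree through degree $m$. The symbol $\operatorname{Res}$ denotes the residue at $0$.

Let $V=\prod_{i<j}(y_i-y_j)$. For a symmetric germ $g$, put

$$D_kg=\frac1V\sum_{i=1}^N\Big((1+y_i)\frac{\partial}{\partial y_i}\Big)^k(Vg).$$

The sum is antisymmetric, hence divisible by $V$, so $D_kg$ is again a symmetric germ. Since $V$ is homogeneous,

$$g\equiv_m\tilde g\quad\Longrightarrow\quad D_kg\equiv_{m-k}D_k\tilde g.\tag{3}$$

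The determinantal definition of $s_\lambda$ gives $D_k\chi_\lambda=p_k\chi_\lambda$. Therefore

$$\mathbb E[p_{k_1}\cdots p_{k_n}]=(D_{k_1}\cdots D_{k_n}S_N)(0).\tag{4}$$

To justify exchanging the operators with $\mathbb E$, recall that $s_\lambda$ is a Laurent polynomial with nonnegative coefficients. On a small polydisc $|y_i|\le\varepsilon$, the function $|\chi_\lambda|$ is therefore at most the sum of its values at the points $(\pm\varepsilon,\dots,\pm\varepsilon)$. So the series $S_N$ converges uniformly there, and its Taylor coefficients can be computed termwise. By (3), only finitely many of them enter (4).

Now fix an integer $d$, and define $t(y)\in\mathbb C^d$ by

$$t_j(y)=\frac1j\sum_iy_i^j,\qquad 1\le j\le d.$$

Let $\partial=(\partial_1,\dots,\partial_d)$ be the gradient on $\mathbb C^d$. Whenever we substitute coordinates and derivatives into a polynomial, **all derivatives are placed on the right**.

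**Lemma 2.** *There are polynomials $h_k(\xi,\eta,\hbar)$ on $\mathbb C^d\times\mathbb C^d\times\mathbb C$, independent of $N$, such that for every entire function $f$ on $\mathbb C^d$,*

$$N^{-k-1}D_k(f\circ t)\equiv_d(H_{k,N}f)\circ t,\qquad H_{k,N}:=h_k\Big(\frac tN,\frac\partial N,\frac1N\Big).$$

*Moreover,*

$$h_k(\xi,\eta,0)=\frac1{k+1}\operatorname{Res}\,(1+z)^kJ(z)^{k+1},\qquad J(z)=\frac1z+\sum_{j=1}^d\big(j\xi_jz^{-j-1}+\eta_jz^{j-1}\big).\tag{5}$$

*Proof.* Put $\hbar=1/N$ and $T_sz=e^{\hbar s}(1+z)-1$. This is the flow of the vector field $\hbar(1+z)\,d/dz$. Take small distinct $y_i$, small $s\neq0$, and $g=f\circ t$. Taylor's formula and the residue theorem give

$$\begin{aligned}\sum_{k\ge0}\frac{s^k}{k!}\hbar^{k+1}D_kg&=\hbar\sum_i\Big(\prod_{j\ne i}\frac{T_sy_i-y_j}{y_i-y_j}\Big)\,g(y_1,\dots,T_sy_i,\dots,y_N)\\&=\frac{\hbar}{e^{\hbar s}-1}\oint_{|z|=1/2}\Big(\prod_{j=1}^N\frac{T_sz-y_j}{z-y_j}\Big)\,f\big(t(y)+\delta\big)\,\frac{dz}{2\pi\mathrm i\,(1+z)},\end{aligned}$$

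where $\delta_j=((T_sz)^j-z^j)/j$. The second equality uses $T_sz-z=(e^{\hbar s}-1)(1+z)$.

We have $f(t+\delta)=e^{\delta\cdot\partial}f$, and the product in the integrand equals

$$\exp\Big(N\log\frac{T_sz}z+\sum_{j\ge1}\frac{\sum_iy_i^j}{j}\big(z^{-j}-(T_sz)^{-j}\big)\Big).$$

The terms with $j>d$ do not affect the expansion in $y$ through degree $d$, so we drop them. With $\xi=\hbar t$ and $\eta=\hbar\partial$, the remaining exponent and $\delta\cdot\partial$ add up to

$$\frac1\hbar\int_z^{T_sz}J(\zeta)\,d\zeta=\int_0^s(1+T_rz)\,J(T_rz)\,dr.$$

So the asserted identity holds with $h_k$ defined by the following expansion in powers of $s$:

$$\sum_{k\ge0}\frac{s^k}{k!}h_k=\frac{\hbar}{e^{\hbar s}-1}\operatorname{Res}\frac1{1+z}\exp\int_0^s(1+T_rz)\,J(T_rz)\,dr.$$

Each coefficient of the exponential is a polynomial in $\xi,\eta,\hbar,z^{\pm1}$, and its constant term $1$ contributes no residue. The prefactor is $s^{-1}$ times a power series in $\hbar s$ with constant term $1$. Hence the right side has no $s^{-1}$ term, and the $h_k$ are polynomials.

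At $\hbar=0$ the right side is $s^{-1}\operatorname{Res}\,(1+z)^{-1}e^{s(1+z)J(z)}$, which gives (5). ∎

For $a\in\mathbb C^d$, put

$$A(z)=\sum_{j=1}^da_jz^{j-1},\qquad Y(z)=(1+z)\Big(\frac1z+A(z)\Big).$$

Let $u_k$ and $v_k$ be the gradients of $h_k$ in $\eta$ and in $\xi$, respectively, at $(0,a,0)$. By (5),

$$h_k(0,a,0)=\frac1{k+1}\operatorname{Res}\frac{Y^{k+1}}{1+z},\qquad (u_k)_j=\operatorname{Res}\,z^{j-1}Y^k,\qquad (v_k)_j=\operatorname{Res}\,jz^{-j-1}Y^k.\tag{6}$$

**Lemma 3.** *Let $a^N\to a$ in $\mathbb C^d$. Let $\sigma=\sigma_N\ge1$ satisfy $\sigma/N\to0$ and $\sigma^{-2}\to\theta$. Put $c_{k,N}=h_k(0,a^N,1/N)$. Then for every entire function $g(\tau)$,*

$$\frac N\sigma\,(H_{k,N}-c_{k,N})\Big[e^{Na^N\cdot t}g(\sigma t)\Big]=e^{Na^N\cdot t}\,(L_{k,N}\,g)(\sigma t).$$

*Here the $L_{k,N}$ are differential operators with polynomial coefficients, of order and degree bounded in $N$, and coefficientwise*

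$$L_{k,N}\longrightarrow u_k\cdot\partial+\theta\,v_k\cdot\tau.$$

*Proof.* Put $\epsilon=\sigma/N$. By the product and chain rules,

$$L_{k,N}=\frac{h_k(\epsilon\sigma^{-2}\tau,\;a^N+\epsilon\partial,\;1/N)-h_k(0,\;a^N,\;1/N)}{\epsilon}.$$

This is a difference quotient of a fixed polynomial, and $\epsilon\to0$. ∎

In particular, if entire functions $g_N$ converge to $g$ locally uniformly, then $L_{k,N}g_N\to(u_k\cdot\partial+\theta v_k\cdot\tau)g$ locally uniformly.

## 3. Proof of Theorem 1

Fix $k_1,\dots,k_n\ge1$ and $d>k_1+\dots+k_n$.

**Step 1: the hypothesis in power sums.** Give $t_j$ weight $j$. In any number $N\ge d$ of variables, the monomials in $t_1,\dots,t_d$ of weight at most $d$ form a basis of the symmetric polynomials of degree at most $d$. So there is a unique polynomial $\Phi_N$ of weight at most $d$ with

$$N^{-1}\log S_N\equiv_d\Phi_N\circ t,$$

and $\Phi_N(0)=0$.

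Set $y_{d+1}=\dots=y_N=0$ and use the same basis in $d$ variables. By (H), the Taylor coefficients of the left side converge. Hence $\Phi_N$ converges coefficientwise to a polynomial $\Phi$, and

$$F_m\equiv_de^{\Phi}\circ t\qquad(m\le d).\tag{7}$$

Put $a^N=\nabla\Phi_N(0)$ and $a=\nabla\Phi(0)$, and let $b$ be the Hessian matrix of $\Phi$ at $0$.

**Step 2: the limit.** By (3), (4) and Lemma 2,

$$\mathbb E[X_{k_1}\cdots X_{k_n}]=\big(H_{k_1,N}\cdots H_{k_n,N}\,e^{N\Phi_N}\big)(0).$$

By linearity, this remains true when $c_{k,N}$ is subtracted from each $X_k$ and each $H_{k,N}$.

Write $e^{N\Phi_N(t)}=e^{Na^N\cdot t}g_N(\sqrt N\,t)$. A term of $\Phi_N$ of ordinary degree $r\ge2$ enters $\log g_N$ with the factor $N^{1-r/2}$. Thus $g_N(\tau)\to e^{\tau\cdot b\tau/2}$ locally uniformly. Lemma 3, with $\sigma=\sqrt N$ and $\theta=0$, gives

$$\begin{aligned}\mathbb E\prod_{i=1}^n\sqrt N\,(X_{k_i}-c_{k_i,N})&=(L_{k_1,N}\cdots L_{k_n,N}\,g_N)(0)\\&\longrightarrow(u_{k_1}\cdot\partial)\cdots(u_{k_n}\cdot\partial)\,e^{\tau\cdot b\tau/2}\Big|_{\tau=0}=\sum_{P}\prod_{\{i,j\}\in P}u_{k_i}\cdot b\,u_{k_j},\end{aligned}$$

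where $P$ runs over the pairings of $\{1,\dots,n\}$.

The case $n=1$ says that $\mathbb EX_k-c_{k,N}=o(N^{-1/2})$, so we may replace $c_{k,N}$ by $\mathbb EX_k$. The limits are then the joint moments of a centered Gaussian vector with covariance $u_k\cdot b\,u_l$. Gaussian laws are determined by their moments, so convergence in law follows.

In particular $\operatorname{Var}X_k\to0$ and $\mathbb EX_k\to h_k(0,a,0)$. So $X_k\to h_k(0,a,0)$ in probability. All moments of the mean empirical measures converge. These measures are therefore tight, and by uniform integrability any limit point is a probability measure with the limiting moments.

**Step 3: matching the formulas.** By (6), the limits just found are

$$\frac1{k+1}\operatorname{Res}\frac{Y(z)^{k+1}}{1+z}\qquad\text{and}\qquad\operatorname{Res}_z\operatorname{Res}_w\,Y(z)^kY(w)^lB(z,w),\tag{8}$$

where $B(z,w)=\sum_{i,j}b_{ij}z^{i-1}w^{j-1}$. For $g$ holomorphic at $0$, the binomial theorem gives

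$$\operatorname{Res}\,g(z)\Big(\frac1z+A(z)\Big)^m=\sum_{q=0}^{m-1}\frac m{(q+1)!}\binom{m-1}q\,\partial_z^q\big[gA^{m-1-q}\big]_{z=0}.$$

This turns (8) into (1) and (2), but with $A$ and $B$ in place of $A_q$ and $B_{q,r}$. It remains to check that

$$A_q\equiv A\pmod{z^{q+1}},\qquad B_{q,r}\equiv B\pmod{(z^{q+1},\,w^{r+1})}.\tag{9}$$

We may use (7), because $d\ge q+1$ in (1) and $d\ge q+r+2$ in (2). By the chain rule,

$$\frac{\partial(e^\Phi\circ t)}{\partial y_1}=\sum_iy_1^{i-1}(\partial_ie^\Phi)\circ t,\qquad\frac{\partial^2(e^\Phi\circ t)}{\partial y_1\,\partial y_{q+2}}=\sum_{i,j}y_1^{i-1}y_{q+2}^{j-1}(\partial_i\partial_je^\Phi)\circ t.$$

The first $q$ power sums of the $(q+1)$-st roots of unity vanish. So $t(\mathbf z_q)$ is divisible by $z^{q+1}$, and $t(\mathbf w_r)$ is divisible by $w^{r+1}$. Modulo these powers, we may therefore evaluate the derivatives of $e^\Phi$ at $t=0$, where they equal $a_i$ and $b_{ij}+a_ia_j$. This proves (9) and Theorem 1. ∎

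## 4. The Aztec diamond with random weights

Let $\beta_1,\dots,\beta_M$ be independent copies of a random variable $\beta\in(0,1)$, whose law may depend on $M$. Tilings of the Aztec diamond of size $M$ with one-periodic weights $\beta_i/(1-\beta_i)$ have a classical encoding by interlacing signatures. The results of [BPZ] are stated for the signatures $\lambda^{(N)}$, of length $N$, in this encoding.

By definition [BPZ, Definitions 2.1–2.3], $\lambda^{(M)}=0$. Given the weights, $\lambda^{(M)},\lambda^{(M-1)},\dots$ is the Markov chain with

$$\mathbb E\big[\chi_{\lambda^{(N-1)}}(y)\,\big|\,\lambda^{(N)},\beta_1,\dots,\beta_M\big]=\chi_{\lambda^{(N)}}(y,0)\prod_{i<N}(1+\beta_Ny_i).\tag{10}$$

Write $X_k^{(N)}$ for the variable $X_k$ at level $N$. There are two regimes as $M\to\infty$.

**Fixed law.** The law of $\beta$ does not depend on $M$. Put

$$\sigma=\sqrt M,\qquad\theta=0,\qquad K(z,w)=\operatorname{Cov}\Big(\frac\beta{1+\beta z},\frac\beta{1+\beta w}\Big).$$

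**Critical variance.** Here $\mathbb E\beta\to\beta_*\in(0,1)$ and $M\operatorname{Var}\beta\to\nu<\infty$. Put

$$\sigma=1,\qquad\theta=1,\qquad K(z,w)=\frac{\nu}{(1+\beta_*z)^2(1+\beta_*w)^2}.$$

In both regimes let

$$Y_\alpha(z)=(1+z)\Big(\frac1z+\frac{1-\alpha}\alpha\lim_{M\to\infty}\mathbb E\frac\beta{1+\beta z}\Big).$$

**Theorem 4.** *Consider finitely many levels $N$, each with $N/M$ tending to some $\alpha\in(0,1)$.*

*(a) In both regimes, $X_k^{(N)}\to\frac1{k+1}\operatorname{Res}\,Y_\alpha(z)^{k+1}/(1+z)$ in probability. In the critical regime this is the same limit as for constant $\beta=\beta_*$.*

*(b) In the critical regime, assume also that*

$$M\,\mathbb E(\beta-\mathbb E\beta)^4\to0.\tag{L}$$

*Then in both regimes the variables $\frac N\sigma\big(X_k^{(N)}-\mathbb EX_k^{(N)}\big)$ converge jointly, in moments and in law, to a centered Gaussian vector. For indices $(k,N)$ and $(l,N')$ with $N\le N'$, the covariance is*

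$$\frac1{(2\pi\mathrm i)^2}\oint_{|z|=\frac14}\oint_{|w|=\frac12}Y_\alpha(z)^k\,Y_{\alpha'}(w)^l\Big[(1-\alpha')K(z,w)+\frac\theta{(z-w)^2}\Big]\,dw\,dz.\tag{11}$$

*(c) If (L) fails in the critical regime, then $N\big(X_1^{(N)}-\mathbb EX_1^{(N)}\big)$ does not converge in law to a Gaussian.*

This covers Theorems 4.2, 4.4, 4.5, 7.1 and Proposition 5.12 of [BPZ], with two corrections.

- Theorems 4.4 and 4.5 are stated there without (L). By (c), they fail when $\beta=3/4$ with probability $1/M$ and $\beta=1/4$ otherwise. Closely related examples with a Poisson component appear in [Z].
- The functions $\mathsf F$ and $\mathsf G$ printed in Theorem 7.1 should each carry the factor $(1-\alpha)/\alpha$.

*Proof.* Put $\gamma=\gamma(\beta)=(\beta,-\beta^2,\dots,(-1)^{d-1}\beta^d)$ and $\phi(t)=\mathbb Ee^{\gamma\cdot t}$. The entries of $\gamma$ are the first $d$ Taylor coefficients of $\beta/(1+\beta z)$, and

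$$\mathbb E\prod_i(1+\beta y_i)\equiv_d\phi\circ t.$$

**(a)** By (10), $S_N=\big(\mathbb E\prod_i(1+\beta y_i)\big)^{M-N}$. Since $\beta$ is bounded and converges in law, (H) holds, and $a=\frac{1-\alpha}\alpha\lim\mathbb E\gamma$. Now use (8).

**(b)** Take levels $N_1\le\dots\le N_n$, indices $k_1,\dots,k_n$, and $d>\sum k_i$. Put $N_{n+1}=M$ and $m_i=N_{i+1}-N_i$. Define $G_{n+1}=1$ and

$$G_i(y)=\mathbb E\big[X_{k_i}^{(N_i)}\cdots X_{k_n}^{(N_n)}\,\chi_{\lambda^{(N_i)}}(y)\big].$$

The weights $\beta_j$ with $j\le N_{i+1}$ are independent of the signatures at levels $N_{i+1}$ and above. So (10) gives

$$G_i=N_i^{-k_i-1}D_{k_i}\Big[\Big(\mathbb E\prod_{j\le N_i}(1+\beta y_j)\Big)^{m_i}G_{i+1}(y,0,\dots,0)\Big].$$

Appending zeros to $y$ does not change $t(y)$. Hence (3) and Lemma 2 yield

$$\mathbb E\prod_iX_{k_i}^{(N_i)}=\big(H_{k_1,N_1}\,\phi^{m_1}\,H_{k_2,N_2}\,\phi^{m_2}\cdots H_{k_n,N_n}\,\phi^{m_n}\big)(0),\tag{12}$$

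where each operator acts on everything to its right. As before, we may subtract the same constants from the variables and from the operators.

Write $\phi(t)=e^{\mathbb E\gamma\cdot t}\psi(\sigma t)$, where $\psi(\tau)=\mathbb Ee^{(\gamma-\mathbb E\gamma)\cdot\tau/\sigma}$. Let $C_{ij}$ be the coefficient of $z^{i-1}w^{j-1}$ in $K$. Then

$$M\sigma^{-2}\operatorname{Cov}\gamma\to C,\qquad M\sigma^{-3}\,\mathbb E|\gamma-\mathbb E\gamma|^3\to0.$$

For a fixed law this is immediate. In the critical regime, (L) and Cauchy–Schwarz give $M\,\mathbb E|\beta-\mathbb E\beta|^3\to0$. Both limits then follow from

$$\gamma-\mathbb E\gamma=\gamma'(\mathbb E\beta)(\beta-\mathbb E\beta)+O\big((\beta-\mathbb E\beta)^2+M^{-1}\big).$$

Thus $\psi(\tau)=1+\tau\cdot C\tau/(2M)+o(1/M)$ locally uniformly. Consequently $\psi^{m_i}\to\Gamma^{\alpha_{i+1}-\alpha_i}$, where $\Gamma^c=e^{c\,\tau\cdot C\tau/2}$ and $\alpha_{n+1}=1$.

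The $i$-th operator in (12) meets the exponential factor $e^{(M-N_i)\mathbb E\gamma\cdot t}$. Apply Lemma 3 to it with $a^{N_i}=\frac{M-N_i}{N_i}\mathbb E\gamma$, and write $L_i=u^i\cdot\partial+\theta v^i\cdot\tau$ for the limiting operator. We obtain

$$\mathbb E\prod_i\frac{N_i}\sigma\big(X_{k_i}^{(N_i)}-c_{k_i,N_i}\big)\longrightarrow\big(L_1\,\Gamma^{\alpha_2-\alpha_1}L_2\cdots L_n\,\Gamma^{1-\alpha_n}\big)(0).$$

Move all powers of $\Gamma$ to the left. The limit becomes

$$\big((u^1\cdot\partial+\tilde v^1\cdot\tau)\cdots(u^n\cdot\partial+\tilde v^n\cdot\tau)\,1\big)(0),\qquad\tilde v^i=\theta v^i+(1-\alpha_i)Cu^i.$$

In the first factor, $\tilde v^1\cdot\tau$ vanishes at $0$. Commuting $u^1\cdot\partial$ to the right pairs that factor with each later factor $j$, with weight $u^1\cdot\tilde v^j$. Repeating this gives the Gaussian pairing formula, with covariance $u^i\cdot\tilde v^j$ for $i<j$. The case $n=1$ again allows us to center at the means.

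Finally, $u^i\cdot\tilde v^j$ equals (11), by (6) and the expansion

$$\frac1{(z-w)^2}=\sum_{m\ge1}mz^{m-1}w^{-m-1}\qquad(|z|<|w|).$$

The truncation at $d$ is harmless. Only the first $k_i$ entries of $u^i$ can be nonzero, so only coefficients $a_m$ with $m\le k_i+k_j<d$ occur.

**(c)** Let $|\lambda|=\sum_i\lambda^{(N)}_i=p_1-\binom N2$. By the homogeneity of $s_\lambda$,

$$\mathbb E\,x^{|\lambda|}=S_N(x-1,\dots,x-1)=\big(\mathbb E(1-\beta+\beta x)^N\big)^{M-N}.$$

So, up to an additive constant, $NX_1^{(N)}$ is distributed as a sum of $M-N$ independent copies of a variable $U\in[0,1]$, where $NU$ is binomial$(N,\beta)$ given $\beta$.

Since $\operatorname{Var}U=O(1/M)$, every central moment of $U$ of order at least two is $O(1/M)$. Hence each cumulant of the sum of order at least two is bounded. A Gaussian limit in law would therefore force the fourth cumulant to tend to $0$. But by Jensen's inequality that cumulant satisfies

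$$(M-N)\big(\mathbb E(U-\mathbb EU)^4-3(\operatorname{Var}U)^2\big)\ \ge\ (M-N)\,\mathbb E(\beta-\mathbb E\beta)^4-O(1/M).$$

So a Gaussian limit implies (L). ∎

**Interpretation.** The first term of (11) is $\min(1-\alpha_i,1-\alpha_j)\,u^i\cdot Cu^j$. This is the covariance of the variables $u^i\cdot W(1-\alpha_i)$, where $W$ is a Brownian motion with covariance matrix $C$. For a fixed law it is the whole answer.

In the critical regime $C$ has rank at most one. The second term of (11) is the covariance for deterministic weights, which [BG18] identifies with the Gaussian free field. The limit is therefore the independent sum of that field and a one-dimensional Brownian term, as described in [BPZ].
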